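# On the arrow of time in confined fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entropy production of an overdamped particle that is driven by fractional Gaussian noise in a nonlinear force field, for every Hurst parameter $H$. We first obtain the log ratio of forward and backward path probabilities on a finite time interval, with no cut-off and no expansion around the Brownian value $H=1/2$. For confining forces with bounded gradient we then prove that the mean entropy production rate exists, express it through the spectrum of the force, and identify it with the relative entropy rate between the steady state and its time reverse. Our main result concerns one-dimensional traps whose force is nonlinear only in a bounded region. Their rate is strictly positive for all $H\neq1/2$. For $H<1/2$, a trajectory of duration $T$ has non-positive entropy production with exponentially small probability. For $H>1/2$ this probability is much larger, namely $\exp[-(c_H+o(1))(kT)^{2-2H}\ln T]$, where $k$ is the outer stiffness of the trap. We determine $c_H$ exactly. It depends neither on the noise strength nor on the nonlinearity. As a consequence, the scaled cumulant generating function of the entropy production vanishes on the whole interval $[0,1]$, although the mean is extensive.

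## I. Introduction

Stochastic thermodynamics assigns an entropy production $R$ to a single trajectory by comparing its probability with that of the reversed motion [1]. The integral fluctuation relation (IFR) $\langle e^{-R}\rangle=1$ implies $\langle R\rangle\ge0$, but it also requires trajectories with $R\le0$. In an irreversible Markov process with finitely many states, these become exponentially rare as the duration $T$ grows. Their weight is governed by the function $\lim T^{-1}\ln\langle e^{-\alpha R}\rangle$, which has the Gallavotti–Cohen symmetry and is negative for $0<\alpha<1$ [2–4].

Much less is known when the noise has long memory. The standard example is fractional Brownian motion (FBM) [5], a common model of anomalous diffusion in complex media [6]. Combined with instantaneous friction, its noise violates the fluctuation-dissipation relation of the second kind. Such a violation leads to anomalous work fluctuation relations [7] and to an entropy production that is nonlocal in time [8,9].

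Khadem, Klages and Klapp [10] developed this picture for FBM. They introduced a time-nonlocal temperature and a generalized heat that restore the IFR, and calculated both to first order in $\epsilon=H-1/2$. Exact path-integral kernels have since become available [11,12]. Using them, Meerson and Sasorov [13] observed that the forward and backward actions of closed paths differ in anharmonic power-law potentials. For general coloured noise, Martin and Arnoulx de Pirey [14] gave a formal expression for the mean entropy production rate, with boundary terms discarded. Explicit results for anharmonic traps concern exponentially correlated noise [14–16]. Anomalous large deviations have been found for time averages of harmonically trapped FBM [17], a process that is reversible. These works leave open whether anharmonically trapped FBM has a well-defined entropy production rate, and how often its entropy production fails to be positive.

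Here we address both questions. In Sec. II we derive the path probability ratio of Ref. [10] for all $H$. In Sec. III we obtain the long-time rate, including control of the memory in the boundary terms, and evaluate it for weak anharmonicity. Section IV contains the main result. For a force that equals $-kx$ outside a bounded interval, but not everywhere, and for $H>1/2$, the steady-state entropy production $R^{ss}$ obeys

$$
\lim_{T\to\infty}\frac{-\ln \mathrm{Prob}(R^{ss}\le0)}{(kT)^{2-2H}\ln T}
=c_H=\frac{(H-\frac12)\,\Gamma(\frac32-H)^2}{\sin(\pi H)\,\Gamma(2-2H)\,\Gamma(3-2H)} .\tag{1}
$$

The scale and the constant in Eq. (1) are those of entropic repulsion, that is, of the probability that a strongly correlated Gaussian field stays positive. That problem was solved for the free field by Bolthausen, Deuschel and Zeitouni [18], and for a broad class of fields by Feldheim, Feldheim and Muirhead [19] (see also Ref. [20]). Our counting argument adapts the strategy used there. The new step is to show that the particle has no cheaper way of hiding the arrow of time than staying away from the nonlinearity.

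## II. Path probability ratio at finite times

### A. Langevin equation and generalized temperature

We set the mobility and Boltzmann's constant to unity. The letters $c,C$ denote positive constants that do not depend on $T$ and may change from line to line. The particle moves in $\mathbb R^d$ according to

$$
\dot x_t=F(x_t,t)+\xi_t .\tag{2}
$$

Here $\xi=\dot B$, and the components of $B$ are independent FBMs with $\langle(B^i_t-B^i_s)^2\rangle=2K_H|t-s|^{2H}$. The force is continuously differentiable, has a bounded spatial gradient, and satisfies $|\partial_tF|\le C(1+|x|)$.

With the convention $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$, each noise component has the spectrum $2\Theta(\omega)$, where

$$
\Theta(\omega)=\theta|\omega|^{-2\epsilon},\qquad \theta=K_H\Gamma(2H+1)\sin\pi H .\tag{3}
$$

On the infinite time axis, $1/\Theta$ is the Fourier transform of the inverse generalized temperature of Ref. [10]. Its term linear in $\epsilon$ gives the nonlocal kernel $-\epsilon/(\theta|t_1-t_2|)$ that appears there in the path ratio.

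The Gaussian action of a noise history $f$ is $\|f\|^2/2$, with the Cameron–Martin norm

$$
\|f\|^2=\int\frac{d\omega}{2\pi}\frac{|\hat f(\omega)|^2}{2\Theta(\omega)}
=c_0\int_0^\infty\frac{d\tau}{\tau^{2H}}\int dt\,|A_\tau f(t)|^2 .\tag{4}
$$

In the second form, $A_\tau f(t)=\tau^{-1}\big(\int_{t-\tau/2}^tf-\int_{t-\tau}^{t-\tau/2}f\big)$. This form follows from Plancherel's theorem and scaling, with $c_0$ depending only on $H$ and $\theta$. On $[0,T]$, the Cameron–Martin norm $\|f\|_T$ is the minimum of $\|\cdot\|$ over all extensions of $f$. It is invariant under $t\to T-t$.

We use the following known representation [21,22]. On $[0,T]$, $B$ is a causal and causally invertible linear image of a standard Wiener process $W$. Adding $f$ to $\xi$ amounts to adding

$$
\mathcal Df(t)=(2\theta)^{-1/2}\,t^{\epsilon}\,{}_0D_t^{\epsilon}\big[t^{-\epsilon}f(t)\big]\tag{5}
$$

to $\dot W$, and $\int_0^T|\mathcal Df|^2dt=\|f\|_T^2$. Here ${}_0D_t^\epsilon$ is the Riemann–Liouville operator, which is an integral for $\epsilon<0$. On the whole axis the same holds with $(2\theta)^{-1/2}{}_{-\infty}D_t^\epsilon$ and $\|f\|$ [5]. For a constant, Eq. (5) gives

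$$
\|1\|_T^2=\frac{\Gamma(\frac32-H)^2}{2\theta\,\Gamma(2-2H)\Gamma(3-2H)}\,T^{2-2H}.\tag{6}
$$

By Eq. (4), the force along a free or driven path has a norm $\|F\|_T$ with finite mean square. Girsanov's theorem [21–23] then gives the density of the driven law relative to the free law with the same starting point:

$$
\mathcal Z[x]=\exp\Big(\mathcal I[x]-\tfrac12\|F\|_T^2\Big),\qquad \mathcal I[x]=\int_0^T\mathcal DF\cdot dW .\tag{7}
$$

This is an Itô integral, with $W$ computed from $x_t-x_0$. Along a driven path, $\mathcal I=M+\|F\|_T^2$, where $M$ is the same integral with $W$ computed from the noise. If $x_0$ is independent of the noise, $M$ is a martingale in $T$ with quadratic variation $\|F\|_T^2$.

### B. Time reversal and integral fluctuation relation

Let $\tilde x_t=x_{T-t}$, and let $\tilde{\mathcal I}$ and $\tilde{\mathcal Z}$ refer to the reversed protocol $F(x,T-t)$. Let $\Lambda$ be the law of free motion with $x_0$ distributed according to Lebesgue measure. It is invariant under $x\to\tilde x$, because $B_{T-t}-B_T$ is again an FBM.

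To relate $\tilde{\mathcal I}[\tilde x]$ to $\mathcal I[x]$, take a smooth, compactly supported function $\Phi$ of finitely many positions $x_{t_i}$, including $x_0$ and $x_T$. Gaussian integration by parts for Itô integrals [24] gives

$$
\int\Phi\,\mathcal I[x]\,d\Lambda=\int\sum_i\nabla_i\Phi\cdot\int_0^{t_i}F\,dt\;d\Lambda .\tag{8}
$$

Applied to the reversed path, it gives the same formula for $\tilde{\mathcal I}[\tilde x]$, with $\int_{t_i}^T$ in place of $\int_0^{t_i}$.

In the sum of the two formulas, all gradients multiply the same vector $\int_0^TF\,dt$. Moreover, $\sum_i\nabla_i$ generates a rigid translation of the path, which preserves $\Lambda$. An ordinary integration by parts in $x_0$ therefore turns the sum into $-\int\Phi\int_0^T\nabla\cdot F\,dt\,d\Lambda$. Since $\Phi$ is arbitrary, almost every path satisfies

$$
\mathcal I[x]+\tilde{\mathcal I}[\tilde x]=-\int_0^T\nabla\cdot F\,dt .\tag{9}
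$$

As in Ref. [10], let the forward process start from a positive density $p_0$ and the backward process from the final density $p_T$, each independently of its noise. Equations (7) and (9) give

$$
R=\ln\frac{p_0(x_0)\mathcal Z[x]}{p_T(x_T)\tilde{\mathcal Z}[\tilde x]}=\Delta S+\Delta S^m,\qquad
\Delta S^m=2M+2\|F\|_T^2+\int_0^T\nabla\cdot F\,dt,\tag{10}
$$

where $\Delta S=\ln[p_0(x_0)/p_T(x_T)]$ is the change of system entropy. As a log ratio of normalized laws, $R$ obeys the IFR. Its medium part has the mean

$$
\langle\Delta S^m\rangle=2\langle\|F\|_T^2\rangle+\int_0^T\langle\nabla\cdot F\rangle\,dt .\tag{11}
$$

These expressions hold for every $H\in(0,1)$. For $H=1/2$ one has $\mathcal I=\int F\cdot dx/2\theta$. The divergence term is then the Stratonovich correction, and $\Delta S^m$ is the usual heat divided by the temperature $\theta$.

## III. Entropy production rate

We now take a time-independent force that is confining in the sense

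$$
(F(x)-F(y))\cdot(x-y)\le C-c|x-y|^2 .\tag{12}
$$

Multiple wells and non-conservative forces are allowed. Under our assumptions, Hairer [25, Theorems 1.2 and 1.3] proved that there is a steady state, unique in law among stationary solutions that do not anticipate the noise. Solutions converge to it in total variation on path space. Non-anticipation means that, given the noise up to any time, the path up to that time is independent of the later noise. For $R$ we take $p_0$ to be Gaussian.

### A. Steady state and boundary terms

Fix $k>0$ and let $U$ be the stationary solution of $\dot U=-kU+\xi$. Each component has a covariance $C_U(\tau)$ with spectrum and variance

$$
S(\omega)=\frac{2\Theta(\omega)}{k^2+\omega^2},\qquad C_0=C_U(0)=\frac{\theta k^{-2H}}{\sin\pi H}.\tag{13}
$$

Equation (12) implies $\frac d{dt}|x-U|^2\le-c|x-U|^2+C(1+|U|^2)$. In the steady state it follows that

$$
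|x_0|^2\le C(1+|U|_*^2),\qquad |U|_*^2=|U_0|^2+\int_{-\infty}^0e^{cs}|U_s|^2ds .\tag{14}
$$

For the process started from $p_0$, the same differential inequality bounds all moments uniformly in time.

In the steady state, $x_0$ is correlated with the noise $w$ on $[0,T]$. We therefore need the conditional density $p(y|w)$ of $x_0$. Choose a smooth $h\ge0$ with unit integral and support in $(-a,0)$, where $a\le1$ and $e^{a\sup|\nabla F|}\le3/2$. Write $\xi=Zh+\xi^\perp$, with a Gaussian vector $Z$ independent of $\xi^\perp$. The noise outside $(-a,0)$ depends only on $\xi^\perp$. By non-anticipation, $Z$ is independent of $(\xi^\perp,x_{-a})$.

With these two fixed, $x_0=\Phi(Z)$, and the linearized equation of motion gives $|\nabla\Phi-\mathbb 1|\le1/2$. The conditional density of $x_0$ at $y$ thus lies between $\exp[-C(1+|y-\Phi(0)|^2)]$ and $C$. Also, $|\Phi(0)|\le|x_0|+2|Z|$. Averaging at fixed $w$, and using Jensen's inequality and Eq. (14), we find

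$$
-C\big(1+|y|^2+|J_Tw|_*^2\big)\le\ln p(y|w)\le C,\qquad J_Tw=\langle U|w\rangle .\tag{15}
$$

The same argument gives $p_T\le C$ for $T\ge1$, so that $\langle\Delta S\rangle=O(1)$. Unconditional Gaussian density bounds can be found in Ref. [26].

The map $J_T$ is linear. On functions of finite norm it equals $J\Pi_T$, where $\Pi_Tf$ is the extension of $f|_{[0,T]}$ of minimal norm and $J$ is the map $\xi\mapsto U$. The operator $J$ is Hilbert–Schmidt because $\langle|U|_*^2\rangle<\infty$, and the $\Pi_T$ are increasing orthogonal projections [27]. Hence $J\Pi_T$ converges in operator norm. For each $\eta>0$ there is thus a $T_0$ such that

$$
|J_Tf|_*\le\eta\|f\|_T+C\|f\|_{T_0},\qquad T\ge T_0 .\tag{16}
$$

The steady-state path law has the density $p(x_0|w)\mathcal Z[x]$ relative to $\Lambda$. Its log ratio with its own time reverse is

$$
R^{ss}=\Delta S^m+\ln\frac{p(x_0|w)}{p(x_T|\tilde w)},\qquad \tilde w_t=-\xi_{T-t}-2F(x_{T-t}),\tag{17}
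$$

where $\tilde w$ is the noise needed to produce $\tilde x$. By construction, $R^{ss}$ is odd under time reversal, and its mean is a relative entropy.

### B. Long-time limit

Let $\nu_F$ be the spectral measure of the force in the steady state, so that $\langle F(x_0)\cdot F(x_\tau)\rangle=\int e^{i\omega\tau}\nu_F(d\omega)$. It has no atom at zero, since $\int_0^tF\,ds=x_t-x_0-B_t$ is $o(t)$ in mean square.

Let $f_T$ be the force along the path on $[0,T]$, extended by zero, and put $q_T(\tau)=T^{-1}\int\langle|A_\tau f_T|^2\rangle dt$. For either initial condition, $q_T(\tau)$ converges to the stationary value of $\langle|A_\tau F|^2\rangle$. The limit is unchanged if we integrate only over $[\tau,T]$, where $A_\tau f_T$ does not depend on the extension. Equation (4) and Fatou's lemma give the lower bound in

$$
\lim_{T\to\infty}\frac{\langle\|F\|_T^2\rangle}T=\int\frac{\nu_F(d\omega)}{2\Theta(\omega)} .\tag{18}
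$$

For the upper bound we use $\|F\|_T\le\|f_T\|$ and dominated convergence. Let $T\ge1$. We always have $q_T\le C$.

(i) For $H>1/2$ and $\tau\le1$, the increments of the force give $q_T\le C(\tau^{2H}+\tau/T)$. Hence $q_T\le C\min(1,\tau)$.

(ii) For $H<1/2$ and $\tau\ge1$, each integral of $F$ is an increment of $x-B$. Therefore $q_T\le C(1+\tau/T)\tau^{-2}\min(\tau,T)^{2H}$, and $q_T\le C\min(1,1/\tau)$.

In each case the bound is integrable against $\tau^{-2H}$. This proves Eq. (18) and shows that the limit is finite. For $H=1/2$ it is immediate.

It remains to control $\langle M\rangle$ and the boundary terms in the steady state. By Eq. (15), the steady-state path law has bounded relative entropy with respect to the law started from $p_0$. Under the latter, $\exp(\lambda M-\lambda^2\|F\|_T^2/2)$ has mean at most one. The variational inequality for relative entropy then gives $\lambda\langle M\rangle\le C+C\lambda^2T$ in the steady state. Taking $\lambda=\pm T^{-1/2}$ yields $\langle M\rangle=O(\sqrt T)$.

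Next, $\langle\ln p(x_0|w)\rangle=O(1)$ by Eq. (15). The first term of $\tilde w$ has the law of the noise, and Eq. (16) applies to the second. Hence $\langle|J_T\tilde w|_*^2\rangle=o(T)$, and $\langle\ln p(x_T|\tilde w)\rangle=o(T)$. We have thus shown, for every $H$ and $d$, that

$$
\boxed{\;\sigma:=\lim_{T\to\infty}\frac{\langle R\rangle}T=\lim_{T\to\infty}\frac{\langle R^{ss}\rangle}T=\langle\nabla\cdot F\rangle+\int\frac{\nu_F(d\omega)}{\Theta(\omega)}\;}\tag{19}
$$

The entropy production of Ref. [10] therefore has the same mean rate as the irreversibility of the steady state. For linear forces $\Theta$ cancels from Eq. (19), and $\sigma$ is independent of $H$.

### C. Weak anharmonicity

Let $d=1$ and $F=-kx+gN(x)$, with $|g|\sup|N'|<k$. Define $G_\pm f(t)=\int_0^\infty e^{-ks}f(t\mp s)\,ds$. Then $x=U+gy$ with $y=G_+N(x)$, and $F=-kU+g\dot y$.

The mean response of $N(x_\tau)$ to a noise impulse at time zero is

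$$
\varrho(\tau)=e^{-k\tau}\langle N'(x_\tau)e^{Y_\tau}\rangle,\qquad Y_\tau=g\int_0^\tau N'(x_s)\,ds,\qquad\tau>0 .
$$

By Gaussian integration by parts, the cross spectrum of $\dot y$ and $U$ is $i\omega\hat\varrho(\omega)S(\omega)$. In Eq. (19), the term quadratic in $U$ contributes $k$, which cancels the $-k$ in $\langle F'\rangle$. The cross term contributes $-2gk\int_0^\infty e^{-k\tau}\varrho\,d\tau$. Using $g\varrho=e^{-k\tau}\partial_\tau\langle e^{Y_\tau}\rangle$ and integrating by parts, we obtain the exact relation

$$
\sigma=g^2\int\frac{\omega^2\,\nu_N(d\omega)}{(k^2+\omega^2)\Theta(\omega)}-4k^2\int_0^\infty e^{-2k\tau}\langle e^{Y_\tau}-1-Y_\tau\rangle\,d\tau ,\tag{20}
$$

where $\nu_N$ is the spectral measure of $N(x_t)$.

As $g\to0$, $x\to U$ in mean square. The bound $\langle|N(x_\tau)-N(x_0)|^2\rangle\le C\tau^{2H}$ controls the moments of $\nu_N$ of order below $2H$. We can therefore pass to the limit in the first integral. In the second, $0\le e^Y-1-Y\le Y^2e^{k\tau}/2$ allows dominated convergence. Thus

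$$
\lim_{g\to0}\frac\sigma{g^2}=\int\frac{\omega^2\,\nu_{N(U)}(d\omega)}{(k^2+\omega^2)\Theta(\omega)}-\int_0^\infty e^{-2k\tau}\langle N'(U_0)N'(U_\tau)\rangle\,d\tau .\tag{21}
$$

Let $a_n=\langle N^{(n)}(U_0)\rangle$, with derivatives taken in the weak sense. The correlation functions of $N(U)$ and $N'(U)$ are $\sum a_n^2C_U^n/n!$ and $\sum a_n^2C_U^{n-1}/(n-1)!$. Put $\varpi_j=\omega_j/\Theta(\omega_j)$, and let $[\,\cdot\,]_n$ denote integration against

$$
\prod_{j=0}^nS(\omega_j)\prod_{j=1}^n\frac{d\omega_j}{2\pi},\qquad \omega_0=-\sum_{j=1}^n\omega_j .
$$

The function $S\varpi=2\omega/(k^2+\omega^2)$ has the inverse transform $i\,\mathrm{sgn}(\tau)e^{-k|\tau|}$. Hence $[\varpi_0\varpi_1]_n=-2\int_0^\infty e^{-2k\tau}C_U^{n-1}d\tau$. The $n$th contribution to Eq. (21) is then $a_n^2[\varpi_0^2+n\varpi_0\varpi_1]_n/(2\,n!)$. Symmetrizing completes a square:

$$
\sigma=g^2\sum_{n\ge2}\frac{a_n^2}{2\,(n+1)!}\bigg[\Big(\sum_{j=0}^n\frac{\omega_j}{\Theta(\omega_j)}\Big)^2\bigg]_n+o(g^2).\tag{22}
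$$

Entropy is produced by groups of modes whose frequencies sum to zero but whose temperatures differ. Equation (22) holds to all orders in $\epsilon$. Since $\sum_j\varpi_j=\theta^{-1}\sum_j\omega_j(|\omega_j|^{2\epsilon}-1)$, each term is $O(\epsilon^2)$, and so is invisible in a first-order expansion.

## IV. Probability of non-positive entropy production

In this section $d=1$, $H\ne1/2$, and all averages refer to the steady state. The force is $F=-kx+N(x)$, where $N$ is continuously differentiable, vanishes outside $[-r,r]$, and is not identically zero. It need not be small, so double wells are included. The steady state satisfies

$$
x=U+G_+N(x),\qquad |x-U|\le b:=\sup|N|/k .\tag{23}
$$

We write $|f|_U^2=\int|\hat f|^2S^{-1}d\omega/2\pi$ for the Cameron–Martin norm of $U$.

### A. An observable that detects the arrow of time

An excursion into $[-r,r]$ affects only the later motion. We can detect this asymmetry by probing the path at nearby times when it lies outside $[-r,r]$.

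Choose a smooth, even, nonzero $\varphi\ge0$ supported in $(-1,1)$. Define

$$
\psi=\varphi'',\qquad\hat\chi=\hat\psi/S,\qquad\bar\chi=\tfrac12(G_++G_-)\chi,\qquad\kappa=(G_+-G_-)\chi .
$$

The functions $\chi$ and $\bar\chi$ are even, and $\kappa$ is odd. All three are bounded by $C(1+|t|)^{-2-2H}$. Since $\hat\kappa=i\omega^3|\omega|^{2\epsilon}\hat\varphi/\theta$, for $t>1$ the function $\kappa(t)$ is a nonzero multiple of $\cos(\pi H)\int\varphi(s)(t-s)^{-3-2H}ds$. It therefore has a fixed sign and no zeros for $t>1$. This is where $H\neq1/2$ is needed.

Place $n=\lfloor T/\ell\rfloor$ sites $t_j$ symmetrically about $T/2$, with a large spacing $\ell$ to be fixed in Sec. IV B. A subscript $j$ on the functions above denotes translation to $t_j$. We introduce

$$
\begin{aligned}
X_j&=\int_0^T\kappa_jN(x_t)\,dt,\qquad E_j=\int_0^T\big[\chi_jx_t-\bar\chi_jN(x_t)\big]dt,\\
z_j&=\min\Big\{1,\ \min_{|t-t_j|\le1}(|x_t|-r)_+\Big\}.
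\end{aligned}\tag{24}
$$

The $X_j$ are uniformly bounded. Let $\partial_j$ be the right derivative along $x\to x+a\psi_j$ at $a=0$. It exists for $z_j^2$, and $|\partial_jz_j^2|\le Cz_j$. Our observable $\mathcal O$ and an associated non-negative quantity $Q$ are

$$
\mathcal O=\sum_jX_j\big(z_j^2E_j-\partial_jz_j^2\big),\qquad Q=\sum_jX_j^2z_j^2 .\tag{25}
$$

Time reversal mirrors the sites and changes only the sign of the $X_j$. Thus $\mathcal O$ is odd.

Let $Z_j=\int_{\mathbb R}\chi_jU_t\,dt$, so that $\langle Z_jU_t\rangle=\psi_j(t)$. By Eq. (23) and $G_-\chi=\bar\chi-\kappa/2$, we have $Z_j=E_j+X_j/2$ up to integrals over $t\notin[0,T]$. Hence

$$
D:=\sum_jX_j\big(z_j^2Z_j-\partial_jz_j^2\big)=\mathcal O+\tfrac12Q+\mathcal E,\tag{26}
$$

where

$$
|\mathcal E|\le C\sum_j\int_{t\notin[0,T]}\frac{1+|U_t|}{(1+|t-t_j|)^{2+2H}}\,dt .
$$

The total weight in this bound stays finite as $T\to\infty$. By Jensen's inequality, $\langle e^{|\mathcal E|}\rangle\le C$.

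We bound $D$ by a configuration-dependent shift, a device familiar from proofs of Mermin–Wagner type [28]. Decompose $U=U^\perp+\sum_ja_j\psi_j$ by orthogonal projection onto the $\psi_j$. By non-anticipation, the vector $a$ is independent of $U^\perp$ and of the path before time zero. Its density is proportional to $\exp(-|\sum a_j\psi_j|_U^2/2)$. With those variables fixed, the path on $[0,T]$ is a Lipschitz function of $a$. Consider the locally Lipschitz map

$$
a_j\mapsto a_j-\lambda X_jz_j^2 .
$$

For small $\lambda>0$, chosen independently of $T$, it has three properties.

(i) It changes $x$ by exactly $-\lambda\sum_jX_jz_j^2\psi_j$. Indeed, this displacement is at most $z_j/2$ near $t_j$. It leaves $N(x_t)$ unchanged at all times, so Eq. (23) remains satisfied. All $X_j$, and the set of sites with $z_j>0$, are preserved.

(ii) It is injective. Two points $a,a'$ with the same image have the same $N(x_t)$ and $X_j$. Their paths differ by $\sum(a_j-a_j')\psi_j$, and hence $|a_j-a_j'|\le C\lambda|a_j-a_j'|$.

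(iii) Its Jacobian is $\prod_j(1-\lambda X_j\partial_jz_j^2)$ almost everywhere. Rows with $z_j=0$ are rows of the identity, and the block of the remaining sites is diagonal by (i).

The change of variables formula now gives

$$
\Big\langle\exp\Big(\lambda\sum_jX_jz_j^2Z_j-\frac{\lambda^2}2\Big|\sum_jX_jz_j^2\psi_j\Big|_U^2\Big)\prod_j(1-\lambda X_j\partial_jz_j^2)\Big\rangle\le1 .
$$

The Gram matrix $\int\chi_i\psi_j$ has bounded absolute row sums, so the squared norm is at most $CQ$. We also have $\ln(1-u)\ge-u-u^2$ for $|u|\le1/2$. It follows that $\langle e^{\lambda D-C\lambda^2Q}\rangle\le1$.

We take $C\lambda\le1/4$, insert Eq. (26), and remove $\mathcal E$ by the Cauchy–Schwarz inequality. After halving $\lambda$, we arrive at

$$
\big\langle e^{\lambda(\mathcal O+Q/4)}\big\rangle\le C .\tag{27}
$$

On the event $R^{ss}\le0$, the reversed law dominates the forward law. Since $\mathcal O$ is odd, $\mathrm{Prob}(R^{ss}\le0,\mathcal O<0)\le\mathrm{Prob}(\mathcal O>0)$. For any $q>0$, Eq. (27) therefore implies

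$$
\mathrm{Prob}(R^{ss}\le0)\le2\,\mathrm{Prob}(\mathcal O\ge0)\le2\,\mathrm{Prob}(Q<q)+Ce^{-\lambda q/4}.\tag{28}
$$

Combining Eq. (27) with the variational inequality for relative entropy and Jensen's inequality also gives

$$
\langle R^{ss}\rangle\ge-\lambda\langle\mathcal O\rangle-\ln\langle e^{\lambda\mathcal O}\rangle\ge\tfrac\lambda4\langle Q\rangle-C .\tag{29}
$$

### B. Excursions into the anharmonic region

We now bound the probability that $Q$ is small. Fix a small $\eta>0$. Choose $x_*$ and $\rho>0$ such that $N(x_*)\ne0$ and $N(x)/N(x_*)\ge1/2$ for $|x-x_*|\le3\rho$. We will construct excursions that dwell near $x_*$ at the times $s_j=t_j+3$.

For every sufficiently small $\delta$, there is a smooth, compactly supported profile $v$ with

$$
v=1\ \text{on}\ [-\delta,\delta],\qquad v<1\ \text{elsewhere},\qquad\int v\,dt=0,\qquad|v|_U^2\le\frac{1+\eta}{C_0}.\tag{30}
$$

To construct it, note that $C_U/C_0$ has squared norm $1/C_0$. Approximate $\sqrt S$ by the transform of a smooth, even, compactly supported function $f$. Then $v_0=f*f/\int f^2$ approximates $C_U/C_0$ in $|\cdot|_U$ and has its strict maximum $1$ at the origin. To create the plateau, add $(1-v_0)\zeta(t/\delta)$, where the smooth cut-off $0\le\zeta\le1$ equals one exactly on $[-1,1]$. This term and its first two derivatives are $O(\delta^{1/2})$ in $L^1$ and $L^2$, so its norm is small. Finally, remove the integral by subtracting a non-negative bump away from the plateau. Its norm tends to zero as its width grows.

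Write $\mathrm{osc}_j^uf=\sup_{|t-s_j|\le u}|f(t)-f(s_j)|$. We fix the remaining parameters in the following order.

1. Choose $\delta<1$ such that Eq. (30) holds, $8\delta\sup|N|\le\rho$, and $\langle\mathrm{osc}_j^\delta U\rangle\le\eta\rho/2$. Put $c_1=\frac16|N(x_*)|\int_{3-\delta}^{3+\delta}|\kappa|\,dt>0$.
2. Choose $L\ge4$ such that $be^{-k(L-1)}\le\rho/2$ and $\sup|N|\int_{|t-3|>L}|\kappa|\,dt\le c_1$.
3. Choose $\delta'\in(\delta,2\delta)$ such that $\sup|N|\int_{\delta<|t-3|<\delta'}|\kappa|\,dt\le c_1$.
4. Choose $\Omega$ such that $\langle\mathrm{osc}_j^LU\rangle\le\eta\Omega/2$.

Let $\bar v$ be smooth and compactly supported, with zero integral and $\bar v=1-v$ on $[-L,L]$. Let $v_j,\bar v_j$ be the translates to $s_j$. Because both profiles have zero integral, the scalar products of their translates decay as the distance to the power $-2-2H$. For large $\ell$, the supports at different sites are disjoint and lie in $[0,T]$, and

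$$
\Big|\sum\alpha_jv_j\Big|_U^2\le\frac{1+2\eta}{C_0}\sum\alpha_j^2,\qquad\Big|\sum\beta_j\bar v_j\Big|_U^2\le C\sum\beta_j^2 .
$$

Take independent centred Gaussian variables $\alpha_j$ of variance $C_0/(1+3\eta)$ and $\beta_j$ of sufficiently small fixed variance. By these inequalities, the covariance of $\sum(\alpha_jv_j+\beta_j\bar v_j)$ is dominated by that of $U$. On an enlarged probability space we may thus write

$$
U=V+\sum_j(\alpha_jv_j+\beta_j\bar v_j),\tag{31}
$$

where $V$ is a centred Gaussian process independent of the $\alpha_j,\beta_j$.

Put $m_j=V(s_j)$, and call site $j$ *regular* if $\mathrm{osc}_j^\delta V\le\rho$ and $\mathrm{osc}_j^LV\le\Omega$. For $|t-s_j|\le L$ we have

$$
U=(V-m_j)+(m_j+\alpha_j)+(\beta_j-\alpha_j)(1-v_j).
$$

Suppose that $j$ is regular and that

$$
|m_j+\alpha_j-x_*|\le\rho,\qquad|\beta_j-\alpha_j|\ge C_1,\tag{32}
$$

with a sufficiently large constant $C_1$. Then $|U|\ge r+b+1$ for $\delta'\le|t-s_j|\le L$. Thus $N(x)=0$ there, and $z_j=1$.

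On the plateau $|t-s_j|\le\delta$, Eq. (23) gives $|x-U|\le be^{-k(L-1)}+2\delta'\sup|N|\le\rho$. Hence $|x-x_*|\le3\rho$ there, and the plateau contributes at least $3c_1$ in modulus to $X_j$. All other times contribute at most $2c_1$. Consequently $X_j^2z_j^2\ge c_1^2$.

Given $V$, the events (32) are independent, and their probabilities are at least

$$
c\exp\Big(-\frac{(1+4\eta)m_j^2}{2C_0}\Big).\tag{33}
$$

To control $V$ we use Gaussian concentration [27]. If a seminorm $\Psi$ is at most $\mathcal L$ on the Cameron–Martin unit ball, then $\mathrm{Prob}(\Psi\ge\langle\Psi\rangle+s)\le e^{-s^2/2\mathcal L^2}$. The unit ball of $V$ is contained in that of $U$.

The number of irregular sites is at most $\Psi=\sum_j(\mathrm{osc}_j^\delta V/\rho+\mathrm{osc}_j^LV/\Omega)$. Its mean is at most $\eta n$, by Jensen's inequality and $V=\langle U|V\rangle$. Moreover, $\sum_j(\mathrm{osc}_j^Lf)^2\le C|f|_U^2$. To see this, split $f$ at $|\omega|=1$. The norm $|f|_U$ controls the $L^2$ norm of the derivative of the slow part, and a Sobolev norm of order $H+1/2>1/2$ of the fast part. Thus $\mathcal L\le C\sqrt n$. Except with probability $e^{-cT}$, at most $2\eta n$ sites are irregular.

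Since $\langle m_j^2\rangle\le C_0$, on average a positive fraction of the sites is regular with $|m_j|\le2\sqrt{C_0}$. Equation (33) gives $\langle Q\rangle\ge cT$, and Eq. (29) shows that $\sigma>0$. The two regimes of $H$ differ in how likely it is that nearly all $m_j$ are large.

(i) *Subdiffusion.* For $H<1/2$, $S$ is bounded, so $\sum_jf(s_j)^2\le C|f|_U^2$. Concentration gives $\sum_j|m_j|\le2n\sqrt{C_0}$ except with probability $e^{-cT}$. At least $(1/2-2\eta)n$ sites are then regular with $|m_j|\le4\sqrt{C_0}$. A sum of independent indicators with mean at least $q$ falls below $q/2$ with probability at most $e^{-q/8}$. Hence $\mathrm{Prob}(Q<cT)\le e^{-cT}$ for large $T$. By Eq. (28), a bound of the same form holds for $\mathrm{Prob}(R^{ss}\le0)$.

(ii) *Superdiffusion.* For $H>1/2$, Eqs. (6) and (13) give

$$
\mathcal A_T:=2\epsilon C_0k^2\|1\|_T^2\ln T=c_H(kT)^{2-2H}\ln T .\tag{34}
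$$

For the probability density $\mu(u)\propto[u(1-u)]^{-\epsilon}$ on $[0,1]$, the variance of $\int_0^1\mu\,dB$ is $1/\|1\|_1^2$ [29]. Given $\eta'>0$, truncation yields a continuous density $\mu$ for which this variance is at most $(1+\eta')/\|1\|_1^2$. We choose this $\mu$ before $\eta$.

Put $\mu_j=\mu(s_j/T)/n$ and $\Psi'=\sum_j\mu_j|m_j|$. The mean of $\Psi'$ is bounded. At large lags, $C_U$ is asymptotic to $k^{-2}$ times the noise covariance [30]. Since $\Psi'$ is the maximum over signs of $\sum\pm\mu_jm_j$, its concentration constant satisfies

$$
\mathcal L^2\le\sum_{i,j}\mu_i\mu_j|C_U(s_i-s_j)|\le\frac{1+\eta'+o(1)}{k^2\|1\|_T^2}.
$$

Set $m_-^2=4\epsilon C_0\frac{1-\eta}{1+4\eta}\ln T$. If fewer than $3\eta n$ sites have $|m_j|\le m_-$, then $\Psi'\ge(1-3\eta\sup\mu-o(1))m_-$. This has probability at most

$$
\exp\Big[-\Big(\frac{(1-3\eta\sup\mu)^2(1-\eta)}{(1+\eta')(1+4\eta)}-o(1)\Big)\mathcal A_T\Big].
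$$

Otherwise, and outside an event of probability $e^{-cT}$, at least $\eta n$ regular sites have $|m_j|\le m_-$. By Eq. (33), each of them adds $c_1^2$ to $Q$ with probability at least $cT^{-2\epsilon(1-\eta)}$. Thus $Q\ge q:=cT^{2-2H+2\epsilon\eta}$, except with probability $e^{-cq}$.

Both $q$ and $T$ are much larger than $\mathcal A_T$. Inserting these bounds into Eq. (28), and letting first $\eta$ and then $\eta'$ tend to zero, we obtain

$$
\ln\mathrm{Prob}(R^{ss}\le0)\le-(1-o(1))\,\mathcal A_T .\tag{35}
$$

### C. Reversible trajectories and the decay law

We now prove the matching lower bound for $H>1/2$. Choose a smooth, compactly supported function $\phi$ that equals one on a neighbourhood of $[0,1]$ and satisfies $\|\phi\|^2\le(1+\eta)\|1\|_1^2$. It is obtained by slightly dilating, smoothing and truncating the minimal extension of $1$. Put $m_+^2=4\epsilon C_0(1+\eta)\ln T$ and consider the path

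$$
\bar x_t=U_t+y_t+m_+\phi(t/T).\tag{36}
$$

Before the support of $\phi(t/T)$ we take $\bar x=x$. Up to $t=-1$, $y$ solves $\dot y=-ky+N(\bar x)$, so $|y|\le b$. It is then brought linearly to zero at $t=0$ and kept there.

On $[0,T]$, $\bar x=U+m_+$ is a scalar stationary Gaussian process, and hence reversible. Since $R^{ss}$ is odd, $R^{ss}[\bar x]\le0$ with probability at least $1/2$.

Up to time $T$, the path $\bar x$ solves Eq. (2) with the noise $\xi+h_0+h_1$, where

$$
h_0=m_+(\partial_t+k)\phi(t/T),\qquad h_1=\big[\dot y+ky-N(\bar x)\big]\mathbb 1_{[-1,T]} .
$$

This shift does not anticipate the noise. By scaling, $\|h_0\|^2/2\le[(1+\eta)^2+o(1)]\mathcal A_T$.

The part of $h_1$ on $[-1,0]$ has bounded mean square norm. On $[0,T]$, $h_1=-N(U_t+m_+)$. At a given time this is nonzero with probability at most

$$
p=e^{-(m_+-r)^2/2C_0}=T^{-2\epsilon(1+\eta)+o(1)} .
$$

By Hölder's inequality, its mean square increments are at most $C|t-s|^{2H}p^{1-\eta/3}$. We use this bound in Eq. (4) for $\tau\le1$, and $\langle h_1^2\rangle\le Cp$ for $\tau>1$. This gives

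$$
\langle\|h_1\|^2\rangle\le C+CTp^{1-\eta/3}=o(T^{2-2H}).
$$

Therefore $\|h_0+h_1\|^2/2<(1+\eta)^3\mathcal A_T$ with probability tending to one.

Let $u$ be the corresponding drift of the Wiener process on the whole axis. We stop it if $\frac12\int u^2dt$ reaches $(1+\eta)^3\mathcal A_T$. By Girsanov's theorem, the shifted dynamics has the steady-state law when weighted by $\exp(-\int u\,dW-\frac12\int u^2dt)$.

The stochastic integral has variance $O(\mathcal A_T)$. With probability tending to one, it is below $\eta\mathcal A_T$ and no stopping occurs. Consequently

$$
\mathrm{Prob}(R^{ss}\le0)\ge\big(\tfrac12-o(1)\big)\exp\big[-\big((1+\eta)^3+\eta\big)\mathcal A_T\big].
$$

As $\eta$ is arbitrary, this matches Eq. (35).

For $H<1/2$ we use the Bretagnolle–Huber inequality [31, Lemma 2.6]. It states that two laws with relative entropy $\mathcal K$ satisfy $\int\min(dP,d\tilde P)\ge e^{-\mathcal K}/2$. Here it gives $\mathrm{Prob}(R^{ss}\le0)\ge\frac14e^{-\langle R^{ss}\rangle}$.

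Collecting the results, every force considered in this section has $0<\sigma<\infty$, and for large $T$

$$
\boxed{\;\begin{aligned}
&cT\le-\ln\mathrm{Prob}(R^{ss}\le0)\le(\sigma+o(1))\,T, && H<\tfrac12,\\
&-\ln\mathrm{Prob}(R^{ss}\le0)=(c_H+o(1))\,(kT)^{2-2H}\ln T, && H>\tfrac12 .
\end{aligned}\;}\tag{37}
$$

The second line has a simple interpretation. A slow fluctuation of the noise can hold the particle at a distance $m$ for an action $k^2m^2\|1\|_T^2/2$, which is subextensive when $H>1/2$. Only about $Te^{-m^2/2C_0}$ excursions then reach the nonlinearity and reveal the direction of time. The two quantities balance at $m^2\simeq4\epsilon C_0\ln T$. The shape of $N$ is irrelevant at this distance, and $\theta$ cancels between $C_0$ and $\|1\|_T^2$.

Finally, for $0\le\alpha\le1$ the IFR gives $\mathrm{Prob}(R^{ss}\le0)\le\langle e^{-\alpha R^{ss}}\rangle\le1$. For $H>1/2$ we conclude that

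$$
\lim_{T\to\infty}\frac1T\ln\big\langle e^{-\alpha R^{ss}}\big\rangle=0\qquad\text{for all }0\le\alpha\le1,\tag{38}
$$

even though $\sigma>0$. The Gallavotti–Cohen symmetry holds trivially on this interval, and the right derivative at $\alpha=0$ does not give the mean rate.

## V. Conclusions

We have extended the first-order theory of Ref. [10] to all Hurst parameters and to long times. The medium entropy production has the exact form (10). Its mean rate (19) coincides with the relative entropy rate of the steady state, although the noise never forgets its past. For the traps of Sec. IV this rate is positive on both sides of $H=1/2$. The first-order correction of Ref. [10], which changes sign with $\epsilon$, therefore does not describe the mean in these steady states.

Subdiffusion and superdiffusion differ instead in the fluctuations. For $H<1/2$, non-positive entropy production is exponentially rare. For $H>1/2$ its probability follows the universal law (1). Up to a factor of two, this probability is also the smallest possible error in guessing whether a recorded trajectory runs forward or backward. An extensive mean entropy production thus does not guarantee an exponentially reliable arrow of time.

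These results concern the irreversibility of the observed position. Identifying it with a calorimetric heat would require a model of the source of the noise. We have not determined the exact exponential rate for $H<1/2$. The law (1) has been proved only in one dimension and for a nonlinearity of bounded support. Potentials that remain anharmonic at large distances may well follow a different decay law.
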